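# Global attraction to the periodic orbit of a viscous conservation law coupled to a relaxation oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barré, Berglund and Horii coupled a viscous conservation law to a fast ordinary differential equation, and found a periodic solution that is locally stable among symmetric increasing profiles. We determine the global dynamics. Suppose that the viscosity, the time-scale ratio and the conserved mass defect lie below a fixed threshold. Then there is exactly one periodic orbit and one steady state, every solution converges to one of them, and the basin of the periodic orbit is open and dense. The initial profile need not be symmetric, monotone, smooth or close to the orbit. The rate of convergence is governed by its tails. We also find the exact range of mass defects for which periodic relaxation oscillations exist.

*2020 Mathematics Subject Classification.* 35B10, 35B40 (primary), 34C26, 35K55 (secondary).

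## 1 Introduction

The particle-free region of a dusty plasma can contract and expand periodically. As a simplified description, Barré, Berglund and Horii [2] proposed the system
$$
\partial_t n=-a(E,M)\,\partial_x[n(1-n)]+\varepsilon\,\partial_{xx}n,\qquad \eta\dot E=g(E,M),\qquad M(t)=-\int_{-\infty}^0 n(t,x)\,dx. \tag{1.1}
$$
The density $n$ connects $0$ at $-\infty$ to $1$ at $+\infty$, and the curve $g=0$ is S-shaped.

For $\varepsilon=0$ there is an infinite-dimensional family of periodic solutions. The main result of [2], Theorem 2.7, states that for small $\varepsilon>0$ and $\eta<c/\log(1/\varepsilon)$ there is an isolated periodic orbit. It attracts symmetric increasing data of bounded slope that are $H^2$-close to it. The authors leave open whether this orbit is unique, whether orbits of longer period exist, and whether steep or non-monotone data lead to more complicated behaviour.

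We answer these three questions, under mild global conditions on $a$ and $g$. Informally, *the periodic orbit is unique, and it attracts every solution except for a nowhere dense set of solutions converging to a steady state* (Theorem 2.3). We also remove the symmetry assumption and the relation between $\varepsilon$ and $\eta$.

Global stability of scalar viscous shocks is known for an autonomous flux [7], and has been studied for space-periodic fluxes [5] and random forcing [6]. For time-periodic shocks of systems, [3] derives local stability from spectral stability. In (1.1), the coefficient of the flux changes sign and depends on the solution. Feedback of this kind need not produce simple dynamics: a heat equation with hysteresis feedback can have several periodic solutions [8]. We know of no work on (1.1) other than [2].

From [2] we take the use of the reciprocal function of the profile, and the stationary solution of the averaged equation. Comparison of steepness goes back to [11]. The weighted oscillation in Lemma 5.1 is modelled on the proof of Harris' theorem in [9]. The use of backward uniqueness to show that a stable set is thin is classical [10]. The central new observation is that, once $M(t)$ is prescribed, the Legendre transform of the primitive of the profile obeys a contraction estimate in which $a$ does not appear.

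Section 2 states the results. Section 3 reduces arbitrary profiles to symmetric fronts, and Section 4 analyses the oscillator. Section 5 contains the contraction estimate and the averaging argument. Section 6 proves the main theorem, and Section 7 treats large mass defects. The appendix deals with well-posedness.

## 2 Model and results

### 2.1 Phase space and assumptions

Let $H$ be the Heaviside function. For $P\in\mathbb R$, let $\mathcal X_P$ be the set of pairs $z=(n,E)$ with
$$
0\le n\le1,\qquad n-H\in L^1(\mathbb R),\qquad \int_{\mathbb R}(n-H)\,dx=P .
$$
Symmetric profiles, for which $n(-x)=1-n(x)$, have *mass defect* $P=0$. The space $\mathcal X_P$ is complete for the distance
$$
d(z_1,z_2)=\sup_x\Big|\int_{-\infty}^x(n_1-n_2)\Big|+|E_1-E_2| .
$$
The *tail* of an initial profile $n_0$ is $\mathcal T(L)=\int_{|x|>L}|n_0(x-P)-H(x)|\,dx$. It decreases to $0$ as $L\to\infty$.

**Assumption 2.1.** The functions $a,g$ are of class $C^2$ and have the following properties.

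- **Critical manifold.** $g(E,M)$ has the sign of $M-h(E)$, where $h\in C^2$, $h'<0$ on $(E_-,E_+)$ and $h'>0$ outside $[E_-,E_+]$. On the graph of $h$ one has $g_M>0$. The fold values $M_\pm=h(E_\mp)$ satisfy $M_-<M_+<0$.
- **Slow flow.** The function $a(E,h(E))$ has exactly one zero $E_e$. It lies in $(E_-,E_+)$, and the derivative there is negative. We set $M_e=h(E_e)$.
- **Behaviour at infinity.** $h(\pm\infty)=\pm\infty$, and for some $R>0$ one has $a\ge1/R$ when $E\le-R$, $M\le0$. On each half-strip $\{|E|\le L,\ M\le0\}$, $a$ is bounded below, and $g$ is below a negative constant when $-M$ is large.

Compared with [2, Assumption 2.4], we add the conditions at infinity and the transversality at $E_e$, and we require $g_M>0$ on the whole curve. We do not need quadratic folds. Since $M\le0$, the sign $M_+<0$ is the relevant one, as in [2, Section 5.1]. The example simulated in [2], with $a$ affine and $g$ cubic, satisfies Assumption 2.1.

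**Proposition 2.2.** *For $\varepsilon,\eta>0$, system (1.1) defines a continuous semiflow on $\mathcal X_P$. On bounded time intervals, solutions depend on bounded sets of data in a Lipschitz way.*

The proof is in Appendix A.

### 2.2 The planar oscillator

Write $E_L(M)\le E_m(M)\le E_R(M)$ for the left, middle and right branches of $g=0$, where they are defined, and set $M_c=\frac12(M_-+M_+)$.

The *singular cycle* $(E^0,M^0)(t)$ solves $\dot M=\frac14a$. It climbs the left branch from $M_-$ to $M_+$, jumps, descends the right branch, and jumps back. We denote its period by $T^0$, and start it at $(E_L(M_c),M_c)$.

For small $\eta$, the system $\dot M=\frac14a$, $\eta\dot E=g$ has a unique limit cycle close to the singular one. This is classical, and also follows from Lemmas 4.2 and 4.4. Its period is denoted by $T_\eta$.

### 2.3 Main results and discussion

**Theorem 2.3 (Main result).** *Under Assumption 2.1 there are $\varepsilon_0,c,C>0$, depending only on $a$ and $g$, such that the following holds whenever $0<\varepsilon\le\varepsilon_0$, $0<\eta\le\varepsilon_0$ and $|P|\le\varepsilon_0$.*

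1. *(Uniqueness.) $\mathcal X_P$ contains exactly one steady state and exactly one non-constant periodic orbit $\Gamma=\{z_p(t)\}$. The profiles on $\Gamma$ are symmetric about $x=-P$ and satisfy $c\,n_p(1-n_p)\le\partial_xn_p\le C$. The period $T$ satisfies $|T-T_\eta|\le C(\varepsilon+P^2)$.*
2. *(Global attraction.) Every solution in $\mathcal X_P$ converges to $\Gamma$ or to the steady state. The orbit $\Gamma$ is Lyapunov stable, and its basin is open and dense.*
3. *(Rate.) For each solution in the basin there is $C_*$ such that, for all $t\ge0$,*
$$
c\,\mathcal T(C_*+C\varepsilon t)-Ce^{-c\varepsilon t}\le d(z(t),\Gamma)\le C_*\big[\mathcal T(c\varepsilon t)+e^{-c\varepsilon t}\big]. \tag{2.1}
$$
4. *(Asymptotic phase.) If in addition $\int|x|\,|n_0-H|\,dx<\infty$, then $d(z(t),z_p(t+t_0))\to0$ for some $t_0$. If $\mathcal T(L)=O(e^{-\beta L})$ with $0<\beta\le1$, this distance is $O(e^{-c\beta\varepsilon t})$.*

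*The convergence statements, including the exponential one, also hold in $L^1$ and in every $H^k$.*

The threshold $\varepsilon_0$ does not depend on the initial condition. Some restriction on $P$ is necessary, as the next result shows. Call a periodic orbit a *relaxation orbit* if it visits both $\{E<E_-\}$ and $\{E>E_+\}$.

**Theorem 2.4 (Range of mass defects).** *Let Assumption 2.1 hold. If $P<|M_+|$, then $\mathcal X_P$ contains a relaxation orbit for all sufficiently small $\varepsilon,\eta>0$. If $P\ge|M_+|$, it contains none, for any $\varepsilon,\eta>0$.*

We do not know whether uniqueness and global attraction hold in the whole range $P<|M_+|$.

**Remark 2.5.** The exponential $H^2$ estimate stated in [2, Theorem 2.7] requires a localisation hypothesis. Take $P=0$, and mix $n_p(0,\cdot)$ with a small proportion of a smooth, symmetric, increasing profile with tails $|x|^{-2}$. The resulting $n_0$ is $H^2$-close to $n_p(0,\cdot)$. The solution satisfies a heat equation with bounded drift, so the Feynman–Kac formula gives $n(t,x)\ge\frac12n_0(x-Ct)$. The profiles on $\Gamma$ have exponential tails. Looking at $x\in[-t-1,-t]$, we see that the $L^2$ distance to $\Gamma$ is at least of order $t^{-2}$.

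**Conventions.** The parameters $\varepsilon,\eta$ are always small. Constants $c,C$ depend only on $a,g$, and on $P$ when $P$ is not small. Constants $C_*$ may also depend on $\varepsilon,\eta$ and the data. A statement holds at *late* times if it holds after a waiting time with the same dependence as $C_*$. We write $o(1)$ for quantities tending to $0$ as $(\varepsilon,\eta,P)\to0$, uniformly in the data.

## 3 Reduction to symmetric fronts

### 3.1 Legendre transform and barriers

Set $u(t,x)=2n(t,x-P)-1$ and $U(t,x)=-x+\int_{-\infty}^x(1+u)$. Then $U$ is 1-Lipschitz in $x$, $U\ge|x|$, and $U(0,L)+U(0,-L)-2L=2\mathcal T(L)$. For $m\in[-1,1]$ we write
$$
y=1-m^2,\qquad \varphi(m)=y/2 .
$$
System (1.1) gives
$$
U_t=-a\,\varphi(U_x)+\varepsilon U_{xx},\qquad M=-\tfrac12\big(U(t,P)+P\big), \tag{3.1}
$$
$$
\dot M=\tfrac14(1-r)\,a-p,\qquad r=u(t,P)^2,\qquad p=\tfrac\varepsilon2u_x(t,P). \tag{3.2}
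$$

Given a solution, we regard $a(t)=a(E(t),M(t))$ as a known coefficient, and set $A(t)=\int_0^ta$. The equation for $U$ then obeys the comparison principle.

For a function $\Phi$ on $[-1,1]$, let $\Phi^\sharp(x)=\max_m[mx+\Phi(m)]$. If $\Phi_{mm}<0$ and the slopes at $\pm1$ are infinite, then $\Phi^\sharp$ solves (3.1) exactly when
$$
\Phi_t=-a\varphi+\varepsilon q,\qquad q=-1/\Phi_{mm}. \tag{3.3}
$$
It is a supersolution when $\ge$ holds. Here $X=-\Phi_m$ is the reciprocal function of $u$, and $q$ is the slope $u_x$ at the level $u=m$.

We use three barriers, to which one may add constants and apply translations.

- **(B1)** $mx-A(t)\varphi(m)$ is a solution for each $m$.
- **(B2)** Let $S''=-1/y$ and $S(\pm1)=0$, so that $S(0)=\log2$ and $cy\le S\le\varphi\log(C/y)$. If $\lambda>0$, $B\ge0$ and $\dot B\ge-a+2\varepsilon/\lambda$, then $(\lambda S+B\varphi)^\sharp$ is a supersolution. Indeed, $q\le y/\lambda$.
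- **(B3)** If $b>0$ solves $\dot b=-a+2\varepsilon/b$, then $(b\varphi)^\sharp$ is a subsolution. This $C^{1,1}$ function equals $(x^2+b^2)/(2b)$ for $|x|\le b$ and $|x|$ elsewhere, so the check is direct.

### 3.2 A lower bound on the slope

Fix $\bar E>E_+$ with $h(\bar E)>0$. Since $M\le0$, there is a time $t_{\rm in}$, bounded in terms of $E(0)$, after which $E\le\bar E$.

**Lemma 3.1.** *Let $b$ be as in (B3), with $b(t_{\rm in})\le b_1$ and $U(t_{\rm in},\cdot)\ge(b(t_{\rm in})\varphi)^\sharp-\frac12$. Then $b\le C_0$ for $t\ge t_{\rm in}$, where $C_0$ depends only on $a,g,b_1$ and a bound on $|P|$.*

*Proof.* There is $R_1$ such that $a(t)\ge1/R$ whenever $M\le-R_1$ on $[t-1,t]\subset[t_{\rm in},\infty)$. Indeed, $E$ then falls below $-R$ in a time $O(\eta)$ and cannot return.

By (B3), $b\le2U(t,P)+1\le-4M+C$. Also $a\ge-C$, so $\dot b\le C$ when $b\ge1$. Hence, if $b(t)=C_0$ is large enough, then $t\ge t_{\rm in}+1$ and $M\le-R_1$ on $[t-1,t]$. This forces $\dot b(t)<0$. ∎

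Set $\lambda_0=5C_0$ and $\Lambda=6C_0$.

**Lemma 3.2.** *Let $b$ be as in Lemma 3.1. Let $\Phi^\sharp$ solve the equation in (3.1), with $\Phi$ even and $\Phi(t,\pm1)=0$. If the inequalities*
$$
0\le-\Phi_{mm}\le\lambda_0/y+b(t) \tag{3.4}
$$
*hold at $t_{\rm in}$, they hold afterwards. In particular, $q\ge y/\Lambda$ and $0\le\Phi\le\Lambda S$.*

*Proof.* By approximation, we may assume that $-y\Phi_{mm}$ is initially smooth and positive on $[-1,1]$. Let $v=\partial_x\Phi^\sharp$ and $Q(t,m)=y/(\lambda_0+by)$. The function $F=v_x-Q(t,v)$ satisfies
$$
F_t-avF_x-\varepsilon F_{xx}=(a+\varepsilon Q_{mm})(v_x+Q)F+(\dot b+a+\varepsilon Q_{mm})Q^2 .
$$
We have $-Q_{mm}\le2/\lambda_0+8b/\lambda_0^2\le10/\lambda_0\le2/b$. The last term is therefore non-negative, and $F\ge0$ by the maximum principle. ∎

### 3.3 Loss of memory

The *front* of a solution is the solution $\bar U=\Phi^\sharp$ of the equation in (3.1) with the same $a(t)$ and with $\bar U(t_{\rm in},x)=|x|$. We write $\bar u=\bar U_x$.

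The two lemmas apply with $b(t_{\rm in})=1$. Moreover, $\bar u_{xx}$ solves a linear parabolic equation and vanishes at $x=0$. Approximating the step by $\tanh(x/\ell)$, we get $\bar u_{xx}\le0$ for $x>0$. Thus
$$
y/\Lambda\le q(t,m)\le q(t,0),\qquad 0\le\Phi\le\Lambda S. \tag{3.5}
$$

**Proposition 3.3.** *At late times, $|E|+|M|\le C$ and*
$$
\|U(t)-\bar U(t)\|_{C^2(\mathbb R)}\le C_*\big[\mathcal T(c\varepsilon t)+e^{-c\varepsilon t}\big]. \tag{3.6}
$$

*Proof.* Comparison gives $U\ge\bar U$. For the upper bound, set
$$
\chi=y\log\big(1+\sqrt{\nu/y}\big)\le\sqrt\nu,\qquad \sigma=\frac{\sqrt\nu}{\sqrt y+\sqrt\nu}.
$$
Differentiation gives $\chi_y\ge\sigma/2$, $\chi_{yy}\le-\sigma/(4y)$ and $\nu\chi_\nu=y\sigma/2$. Hence $\chi_{mm}=4m^2\chi_{yy}-2\chi_y\le-\sigma/y$.

By (3.5), adding $\chi$ to $\Phi$ lowers $q$ by at least $\gamma_0y\sigma$, where $\gamma_0=1/(\Lambda^2+\Lambda)$. So $(\Phi+\chi)^\sharp$ is a supersolution if $\dot\nu=-2\gamma_0\varepsilon\nu$.

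For any $L>0$, the Lipschitz bound gives $U(0,\cdot)\le2\mathcal T(L)+(4L\varphi)^\sharp$. By (B2) with $\lambda=1$,
$$
U(t_{\rm in},\cdot)\le2\mathcal T(L)+\big(S+(4L+C_*)\varphi\big)^\sharp .
$$
Since $\chi\ge\varphi\log(\nu/y)$, we can start the supersolution with $\nu(t_{\rm in})=C_*e^{4L}$. It follows that
$$
0\le U-\bar U\le2\mathcal T(L)+C_*e^{2L-\gamma_0\varepsilon t}.
$$
The choice $L=\gamma_0\varepsilon t/4$ gives (3.6) in the supremum norm.

With (3.5), this bounds $M$ at late times, and then $E$ and $a$. Finally, $U-\bar U$ solves a heat equation with drift $a(u+\bar u)/2$. Parabolic smoothing over a unit time gives the $C^2$ bound. ∎

From now on, the right side of (3.6) is taken to be at most $\varepsilon$ at late times.

## 4 The oscillator

At this stage the front may contain a shock layer, so $p$ in (3.2) need not be small. We first work with integrated inequalities.

### 4.1 The singular limit

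**Lemma 4.1.** *Fix $P_0<|M_+|$. Let $\Phi$ be as in Lemma 3.2, and let $\bar M(t)=-\frac12(\Phi^\sharp(t,P_0)+P_0)$. For $s<t$, put $\kappa=\max_{[s,t]}A-A(s)$. Then*
$$
\bar M(t)-\bar M(s)\le\omega\,[A(t)-A(s)], \tag{4.1}
$$
$$
\bar M(t)-\bar M(s)\ge\omega'\min(\kappa,1)-\tfrac14[\kappa-A(t)+A(s)]-\sqrt{\varepsilon(t-s)}, \tag{4.2}
$$
*with $\omega,\omega'\in[0,\frac14]$ depending on $s$. Both are at least $c$ if $\bar M(s)\le M_++c$. If $P_0=0$, then $\omega=\frac14$.*

*Proof.* Let $V=\Phi^\sharp(s,P_0)$. If $\bar M(s)\le M_++c$, then $V-|P_0|\ge c$. We can then fix $c_1>0$ such that $mP_0+\Lambda S(m)\le V-c_1$ whenever $\varphi(m)\le c_1$. Otherwise, put $c_1=0$.

Apply (B1) to the tangent of $\Phi^\sharp(s,\cdot)$ at $P_0$, whose slope we call $m_s$. This gives (4.1) with $\omega=\varphi(m_s)/2\ge c_1/2$. If $P_0=0$, then $m_s=0$.

Next, distinguishing the cases $\varphi\ge c_1$ and $\varphi<c_1$, we have
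$$
\Phi(s,m)\le V-mP_0-c_1\min(\kappa,1)+\kappa\varphi(m).
$$
Apply (B2) with $B(t')=\kappa-A(t')+A(s)+2\varepsilon(t'-s)/\lambda$ and $\lambda=\sqrt{\varepsilon(t-s)}$. Evaluating at $x=P_0$ gives (4.2) with $\omega'=c_1/2$. ∎

**Lemma 4.2 (Singular limit).** *Let $(E_k,M_k)$ be continuous and uniformly bounded on $[0,\infty)$, with $\eta_k\dot E_k=g(E_k,M_k)$ and $\eta_k\to0$. Suppose that $M_k$ and $A_k=\int_0^ta(E_k,M_k)$ satisfy (4.1)–(4.2) with $\varepsilon=0$, up to errors tending to $0$ locally uniformly. Suppose that the initial points converge to a point other than $(E_e,M_e)$, which lies in $\{M\le M_+\}$ if $P_0\ne0$.*

*Then a subsequence of $M_k$ converges locally uniformly to a function $M$. After a transient, $M$ alternately increases to $M_+$, with $E_k\to E_L(M)$, and decreases to $M_-$, with $E_k\to E_R(M)$. The convergence of $E_k$ is locally uniform between turning times. If $P_0=0$, then after a transient $M$ is a translate of $M^0$. The transients are bounded in terms of the initial distance to $(E_e,M_e)$.*

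*Proof.* The inequalities give locally uniform subsequential limits $M,A$, which are Lipschitz. Let
$$
\mathcal L=\{M<M_-\}\cup\{M_-\le M<M_+,\ E<E_m(M)\},
$$
$$
\mathcal R=\{M>M_+\}\cup\{M_-<M\le M_+,\ E>E_m(M)\}.
$$
The rest of the plane consists of the open middle branch and two horizontal half-lines ending at the folds.

*(a) Slow motion.* Suppose that the limiting initial point is in $\mathcal L$. By the sign of $g$, $E_k$ enters any thin strip around $E_L(M(t))$ in a time $O(\eta_k)$. It stays there while $M$ is bounded away from $M_+$. Hence $\dot A=a(E_L(M),M)\ge c$, and by (4.2) $M$ increases to $M_+$ at a speed bounded below. In $\mathcal R$, (4.1) shows in the same way that $M$ decreases to $M_-$.

*(b) Passing a fold.* Suppose that $(E_k,M_k)(\tau_k)\to(E,M_+)$ with $E\le E_-$ and $\tau_k\to\tau$. By a diagonal argument, this is the situation at the end of (a). Choose $E'<E_-<E''$ so close to $E_-$ that $a>0$ on $[E',E'']\times\{M_+\}$. After a time $O(\eta_k)$, and for a fixed short time, we have $E_k\ge E'$.

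Suppose that $E_k<E''$ on a fixed interval following $\tau_k$, along a subsequence. Then $\dot A\ge c$ there, so $M>M_+$ by (4.2). But then $g>0$ on $[E',E'']$, and $E_k$ reaches $E''$, a contradiction. So $E_k$ reaches $E''$ at times tending to $\tau$, and $(E'',M_+)\in\mathcal R$. The lower fold is treated in the same way, using (4.1).

*(c) The middle branch.* Suppose that during some time interval all limit points of $(E_k,M_k)$ lie on the open middle branch. Then $\dot A=a(E_m(M),M)$, which has the sign of $M-M_e$. So $M$ moves away from $M_e$ at a speed bounded below, and the interval has bounded length. Afterwards (a) or (b) applies.

*(d) The case $P_0=0$.* Let $s$ be an upper turning time, so that $M\le M(s)$ afterwards. Apply (4.2) at a time where $A$ attains its maximum over $[s,t]$. This gives $\kappa=0$. Then (4.1) and (4.2) show that $M-A/4$ is constant on $[s,\infty)$, which is the equation of the singular cycle. ∎

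### 4.2 A dichotomy

From here until Section 7, $P$ is small. Fix a small closed disc $\mathcal D$ centred at $(E_e,M_e)$, disjoint from the singular cycle, on which $g_E\ge c$. Call a solution *quiescent* if $(E,M)$ eventually stays in $\mathcal D$, and *oscillating* otherwise.

**Proposition 4.3.** *A quiescent solution satisfies $(E,M)=(E_e,M_e)+o(1)$ at late times. A solution that is outside $\mathcal D$ at one time which is late in the sense of Section 3 is oscillating. An oscillating solution has late passage times $t_1<t_2<\dots$ with*
$$
M(t_j)=M_c,\qquad E(t_j)=E_L(M_c)+o(1),\qquad t_{j+1}-t_j=T^0+o(1),
$$
*and $M(t_j+t)=M^0(t)+o(1)$ for $0\le t\le2T^0$.*

*Proof.* At late times, $M=-\frac12\bar U(t,0)+O(\varepsilon+|P|)$. So Lemma 4.2, with $P_0=0$, applies to late pieces of any sequence of solutions with $(\varepsilon,\eta,P)\to0$. Arguing by contradiction along such sequences gives three facts.

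- A solution at a fixed positive distance from $(E_e,M_e)$ at a late time is outside $\mathcal D$ at some later time. This proves the first claim.
- A solution outside $\mathcal D$ at a late time $s$ is outside $\mathcal D$ again during $[s+1,s+C]$. Iteration proves the second claim.
- Since these returns have bounded gaps, on every window of length $4T^0$ beginning after $s+C$ the solution is $o(1)$-close to a translate of the singular cycle, in the sense of Lemma 4.2.

The passage times are then chosen inductively, by the intermediate value theorem. ∎

### 4.3 Time change

The next estimate is uniform as $\eta\to0$. It will be used once $r$ and $p$ are known to be small.

**Lemma 4.4.** *For $i=1,2$, let $(E_i,M_i)$ solve $\dot M=\frac14(1-r_i)a-p_i$, $\eta\dot E=g$ on $[0,T_i]$, where $r_i,p_i=o(1)$ are continuous. Assume that $T_i=T^0+o(1)$, $M_i(0)=M_i(T_i)=M_c$ and $E_i(0)=E_L(M_c)+o(1)$. Then there is a piecewise linear bijection $\theta:[0,T_1]\to[0,T_2]$, with $\theta'=1+o(1)$, such that*
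$$
\sup|M_1-M_2\circ\theta|+\sup|\theta'-1|+|E_1(T_1)-E_2(T_2)|\le C\big(\eta|E_1(0)-E_2(0)|+\sup f\big), \tag{4.3}
$$
*where $f=|r_1-r_2\circ\theta|+|p_1-p_2\circ\theta|$.*

*Proof.* Fix a small $\ell>0$. Let $\theta(t)=t$ on $[0,T_1-\ell]$, and let $\theta$ have constant slope $1+\vartheta$ afterwards. Denote the bracket in (4.3) by $N$.

*Step 1: the interval $[0,T_1-\ell]$.* Interpolate linearly between the two initial conditions and between the two forcings. The derivative $(\xi,\zeta)$ of $(M,E)$ with respect to the interpolation parameter satisfies
$$
|\dot\xi|\le C(|\xi|+|\zeta|+f),\qquad \eta\dot\zeta=g_E\zeta+g_M\xi,\qquad \xi(0)=0 .
$$
Let $\Xi(t)=\eta|\zeta(0)|+\sup_{[0,t]}|\xi|$.

Lemma 4.2, applied up to the exit from a large compact set, shows that the interpolating solutions follow the singular cycle. So time splits into a bounded number of consecutive intervals of three kinds.

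- A *stable* interval starts at $0$, or when $E$ comes close to a stable branch after a jump. It ends at $T_1-\ell$, or a small fixed time before the next fold. On it, $g_E\le-c$.
- A *fold* interval lasts until $E$ has passed the fold by a small fixed amount. On it, $g_M\ge c$ and $|\dot M|\ge c$.
- A *jump* interval follows. On it, $|g|\ge c$.

On a stable interval starting at $\tau$ with $\eta|\zeta(\tau)|\le C\Xi(\tau)$, we have
$$
|\zeta(t)|\le C\big(1+\eta^{-1}e^{-c(t-\tau)/\eta}\big)\Xi(t).
$$
Along the solution, $\dot g=g_Eg/\eta+g_M\dot M$. Hence at the end of the interval $c\eta\le|g|\le C\eta$, and $g$ has the sign of $\dot M$. The same equation preserves this sign on the fold interval.

There, the ratio $\psi=\eta\zeta/g=\zeta/\dot E$ satisfies
$$
\dot\psi=\frac{g_M}{g}\,(\xi-\psi\dot M),
$$
and it starts with $|\psi|\le C\Xi$. Since $g_M\dot M/g>0$, $\psi$ moves towards $\xi/\dot M$, so $|\psi|\le C\Xi$ throughout. On the jump interval the coefficients of this equation are bounded, so the bound persists. It gives $\eta|\zeta|\le C\Xi$ at the start of the next stable interval.

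On fold and jump intervals, $E$ is monotone and $|\zeta|\le C|\dot E|\,\Xi$. Altogether, $|\zeta|\le W\Xi$ with $\int W\,dt\le C$. Gronwall's lemma yields $\Xi\le CN$ and $|\zeta(T_1-\ell)|\le CN$. Integrating over the interpolation parameter gives the same bounds for the differences of the two solutions.

*Step 2: the last interval.* Now let $\xi=M_1-M_2\circ\theta$ and $\zeta=E_1-E_2\circ\theta$. Here $g_E\le-c$ and $g=O(\eta)$, so
$$
\sup|\zeta|\le C(N+\sup|\xi|+\eta|\vartheta|),\qquad \dot\xi=-\vartheta\,\dot M_2\circ\theta+O(|\xi|+|\zeta|+N).
$$
For small $\ell$, this gives $\sup|\xi|\le C(N+\ell|\vartheta|)$. Since $\xi(T_1)=0$ and $\dot M_2\ge c$, integration gives $c\ell|\vartheta|\le CN+C\ell(\ell+\eta)|\vartheta|$. With $\ell$ fixed small enough, $|\vartheta|\le CN$, and (4.3) follows. ∎

## 5 Averaging

### 5.1 A contraction estimate

In (3.3), $a$ multiplies the fixed function $\varphi$. It therefore drops out of the oscillation in $m$ of $(\Phi_1-\Phi_2)/\varphi$. The next lemma exploits this, with a weight $\sqrt y$ to handle the degeneracy at $m=\pm1$.

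**Lemma 5.1.** *Let $\Phi_1,\Phi_2$ be $C^2$ in $m\in(-1,1)$ and piecewise $C^1$ in $t$, on a time interval starting at $s_0$. Assume that $|\Phi_i|\le CS$, $q_i=-1/\partial_{mm}\Phi_i\ge cy$ and $q_2\le K$. There are $\gamma,\delta_0>0$, depending only on these constants, with the following property.*

*Let $\delta(t)>0$ satisfy $-\gamma\varepsilon\delta\le\dot\delta\le0$. Suppose that $D=\Phi_1-\Phi_2$ satisfies, for some function $\alpha(t)$,*
$$
D_t=-\dot\alpha\varphi+\varepsilon(q_1-q_2+e),\qquad |e|\le\delta q_2,\qquad \min_{|m|\le1/2}|D(t,m)|\le\delta(t). \tag{5.1}
$$
*Suppose also that $q_1\le K$ or $\delta\le\delta_0$. Then the estimates*
$$
|D(t,m)|\le C\delta(t)\sqrt y,\qquad |\alpha(t)-\alpha(s)|\le C\delta(s)\,[1+\varepsilon(t-s)] \tag{5.2}
$$
*hold in each of the following cases:*

1. *for $t\ge s\ge s_0$, if $|D(s_0,\cdot)|\le\delta(s_0)\sqrt y$;*
2. *for $t\ge s\ge s_0+C/(\varepsilon\delta^2)$, if $\delta$ is constant.*

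*Proof.* Let
$$
\sigma_\pm(t)=\max_{|m|<1}\frac{\pm D-\delta\sqrt y}{\varphi}.
$$
Since $|D|\le CS$, the maxima are attained in a compact set, locally uniformly in $t$. So $\sigma_\pm$ are locally Lipschitz. By (5.1), $\sigma_\pm\ge-6\delta$. For almost every $t$, at a maximiser,
$$
\frac{d}{dt}(\sigma_\pm\pm\alpha)\le\varepsilon J,\qquad J=\frac{\pm(q_1-q_2)+\delta q_2}{\varphi}+2\gamma\delta y^{-1/2},
$$
and
$$
\pm D_{mm}\le-k,\qquad k=\delta y^{-3/2}+\sigma_\pm .
$$
Note that $q_1-q_2=q_1q_2D_{mm}$. Put $Z=\delta y^{-1/2}+y\max(\sigma_\pm,0)$. We claim that $J\le C\delta-cZ$ if $\gamma$ is small.

Suppose first that $k\ge0$. Then $yk\ge Z-6\delta$, so
$$
J\le\frac{2q_2}{y}(C\delta-cZ)+2\gamma Z .
$$
When $y$ is below a small constant, the bracket is at most $-cZ/2$, and we use $q_2/y\ge c$. For other $y$, the ratio $q_2/y$ is bounded above and below. The claim follows in both cases.

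Suppose next that $k<0$. Then $\sigma_\pm<0$ and $y\ge6^{-2/3}$, so $Z\le C\delta$. It suffices to show that $\pm(q_1-q_2)\le C\delta$. Since $\pm D_{mm}\le6\delta$, this is clear if $q_1\le2K$. For the upper sign, $q_1\le2K$ holds either by hypothesis or because $1/q_1\ge1/K-6\delta_0$. For the lower sign, $q_1>2K$ implies $q_2-q_1<0$. The claim is proved.

By the arithmetic–geometric mean inequality, $Z\ge\delta^{2/3}\max(\sigma_\pm,0)^{1/3}$. Adding the two differential inequalities eliminates $\alpha$. Thus $N=(\sigma_++\sigma_-)/\delta$ satisfies
$$
\dot N\le\varepsilon\,(C-cN^{1/3}+\gamma N)\qquad\text{when }N>0,
$$
and the last term is absent if $\delta$ is constant. Choose $N_0$ with $cN_0^{1/3}\ge C+2$, and then $\gamma\le1/N_0$.

In case 1, $N(s_0)\le0$, so $N\le N_0$ for all times. In case 2, $S\le Cy^{3/4}$ gives $N(s_0)\le C/\delta^2$, so $N\le N_0$ after the stated time. In both cases $-6\delta\le\sigma_\pm\le(N_0+6)\delta$, which is the bound on $D$. The bound on $\alpha$ follows by integrating $\frac d{dt}(\sigma_\pm\pm\alpha)\le C\varepsilon\delta$. ∎

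### 5.2 Controlling the slope of the front

**Proposition 5.2.** *There is $K$, depending only on $a$ and $g$, such that the front of every solution satisfies $q\le K$ at late times.*

*Proof.* *Step 1: an approximate solution.* For an oscillating solution, put $\hat M=M_+$ and $B=4(M_+-M^0)$, and let $\theta$ be piecewise linear with $\theta(t_j)=jT^0$. For a quiescent one, put $\hat M=M_e$, $B=0$ and $\theta(t)=t$. By Proposition 4.3, in both cases
$$
\theta'=1+o(1),\qquad \Phi(t,0)=-2\hat M+\tfrac12B(\theta(t))+o(1).
$$

Define
$$
G(\rho)=\frac1{T^0}\int_0^{T^0}\frac{\rho\,ds}{1+B(s)\rho}.
$$
The function $B$ is non-negative and Lipschitz, and it has a zero. Hence $G$ is unbounded, and it is a diffeomorphism of $[0,\infty)$.

For $k>0$, let $\rho(m)=G^{-1}(ky)$, and define $\Psi$ by $\Psi''=-1/\rho$ and $\Psi(\pm1)=0$. As $k$ increases, $\Psi(0)=\int_0^1(1-m)\rho^{-1}dm$ decreases continuously from $\infty$ to $0$. Fix $k$ so that $\Psi(0)=-2\hat M$. This is the averaged stationary profile of [2, Section 5.1].

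Set
$$
q^0(s,m)=\frac{\rho}{1+B(s)\rho},\qquad w(s,m)=\int_0^s(q^0-ky)\,ds',\qquad \Phi_2=\Psi+B(\theta)\varphi+\varepsilon w(\theta,\cdot).
$$
The corrector $w$ is periodic in $s$, smooth in $m\in[-1,1]$, and $O(y)$. Therefore $q_2=q^0(1+O(\varepsilon))$, $cy\le q_2\le Cy$, and
$$
\partial_t\Phi_2=-a_2\varphi+\varepsilon\theta'q^0,\qquad a_2=\theta'\,[2\varepsilon k-B'(\theta)].
$$
For any fixed $\delta\le\delta_0$ and small parameters, case 2 of Lemma 5.1 applies with $\Phi_1=\Phi$ and $\dot\alpha=a-a_2$. So (5.2) holds at late times.

*Step 2: the slope at the centre.* Since $\Phi$ is concave and $|\Phi-\Phi_2|\le C\delta$, the $m$-derivatives of $\Phi$ and $\Phi_2$ differ by $O(\sqrt\delta)$ on $[0,\frac12]$. With $c_2=1/\rho(0)$, this gives
$$
X=-\Phi_m\ge[c_2+B(\theta(t))]\,m-C\sqrt\delta\qquad\text{on }[0,\tfrac12].
$$
Fix a late time $s$, and consider the window $[s',s]$ with $s'=s-\tau/\varepsilon$. By (5.2), on this window
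$$
\beta(t):=B(\theta(s))+A(s)-A(t)=B(\theta(t))+O(\tau+\delta).
$$
Fix $\tau$ small. For small $\delta$, the function $F=X-\beta m$ satisfies, on $[s',s]\times[0,\frac12]$,
$$
F_t=\varepsilon q^2F_{mm},\qquad F(t,0)=0,\qquad F\ge\tfrac12c_2m-C\sqrt\delta .
$$
Here $q^2\ge c_3$ by (3.5). Let
$$
\psi(t,m)=\frac{\operatorname{erf}\big(m/\sqrt{4c_3\varepsilon(t-s')}\big)}{\operatorname{erf}\big(1/\sqrt{16c_3\tau}\big)} .
$$
This function is concave in $m$ and solves $\psi_t=\varepsilon c_3\psi_{mm}$. It vanishes at $m=0$, and is at least $1$ on the rest of the parabolic boundary. Hence $\frac12c_2m-C\sqrt\delta\,\psi$ is a subsolution lying below $F$.

Differentiating at $(s,0)$ and using $\beta(s)\ge0$, we get
$$
1/q(s,0)=X_m(s,0)\ge\tfrac12c_2-C\sqrt{\delta/\tau}.
$$
Fix $\delta$ so that the right side is at least $c_2/4$. Then (3.5) gives the result, with $K=4/c_2$. ∎

Together with (3.6), this shows that at late times
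$$
|u(t,P)|\le K|P|+\varepsilon,\qquad |p|\le C\varepsilon. \tag{5.3}
$$

### 5.3 The feedback is weak

We use two interior estimates on a fixed parabolic cylinder, for a coefficient with $c\le k\le C$.

- (Nash [14].) Solutions of $w_\tau=(kw_m)_m$, with $k$ measurable, have interior Hölder norm at most $C\|w\|_\infty$, for some exponent $\beta>0$.
- (Brandt [4]; see also [12].) Let $w_\tau=kw_{mm}+F$, where $k$ and $F$ are measurable in $\tau$ and uniformly $C^\beta$ in $m$. Then the interior $C^{2,\beta}$ norm of $w(\tau,\cdot)$ is at most $C(\|w\|_\infty+\sup_\tau\|F\|_{C^\beta})$.

Consider two solutions at late times. Evaluate the second at $\theta(t)$, where $\theta$ is piecewise linear and $|\theta'-1|\le\frac12$. Put
$$
\mu=|M_1-M_2|+|\theta'-1|,\qquad f=|r_1-r_2|+|p_1-p_2|,\qquad \mathcal E=\sum_i\|U_i-\bar U_i\|_{C^2}.
$$

**Corollary 5.3.** *Let $\delta$ be as in Lemma 5.1, with $\delta\ge2\mu+\mathcal E$. Then the two fronts satisfy (5.1). If (5.2) holds on $[t-1/\varepsilon,t]$, then*
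$$
f(t)\le C(\varepsilon+|P|)\,\delta(t). \tag{5.4}
$$

*Proof.* The equation in (5.1) holds with $\dot\alpha=a_1-\theta'a_2$ and $e=(1-\theta')q_2$. The levels $m_i=\bar u_i(P)$ satisfy $|m_i|\le K|P|$. By the definition of $\Phi^\sharp$,
$$
D(m_2)\le\bar U_1(P)-\bar U_2(P)\le D(m_1).
$$
So $D$ takes the middle value somewhere between $m_1$ and $m_2$. This proves (5.1).

Now work in the time $\tau=\varepsilon t$, on the given window and for $|m|\le\frac34$. For each front, $c\le q\le K$ there. By (3.3) at $m=0$, $A$ has bounded oscillation on the window. After subtracting a constant from $A$, the function $Y=X+Am$ and its derivative $Y_m$ are bounded, and $Y_\tau=q^2Y_{mm}$. Nash's estimate for $Y_m$ shows that $q$ is uniformly Hölder in $m$. Brandt's estimate for $Y$ then shows that $q$ is uniformly Lipschitz in $m$.

Normalise $\alpha$ to vanish at the end of the window. The function $\hat D=D+\alpha\varphi$ is $O(\delta)$ and solves
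$$
\hat D_\tau=q_1q_2\hat D_{mm}+q_1q_2\alpha+(1-\theta')q_2 .
$$
Brandt's estimate gives $\|D(t,\cdot)\|_{C^2[-1/4,1/4]}\le C\delta(t)$.

Since $X_i(m_i)=P$, it follows that $|m_1-m_2|+|q_1(m_1)-q_2(m_2)|\le C\delta$. These are the differences of $\bar u$ and $\bar u_x$ at $x=P$. As $\mathcal E\le\delta$, the same bound holds for $u$ and $u_x$. Now (3.2) and (5.3) give (5.4). ∎

## 6 Periodic solution and stability

### 6.1 Oscillating solutions

**Proposition 6.1.** *Let $z_1,z_2$ be oscillating solutions, with late passage times $t_j$ and $t_j'$, and let $\mathcal T$ be the sum of their tails. Then*
$$
d\big(z_1(t_j),z_2(t'_j)\big)+\big|(t_{j+1}-t_j)-(t'_{j+1}-t'_j)\big|\le C_*\big[\mathcal T(c\varepsilon t_j)+e^{-c\varepsilon t_j}\big].
$$

*Proof.* By (5.3), Lemma 4.4 applies on each cycle. Glue the time changes together, so that $\theta(t_j)=t_j'$.

By (3.6), $\mathcal E(t)\le\mathcal E_0(t):=C_*[\mathcal T(c\varepsilon t)+e^{-c\varepsilon t}]$. Define $\Delta$ by $\dot\Delta=\gamma\varepsilon(\mathcal E_0-\Delta)$ and $\Delta(0)=\mathcal E_0(0)$. Since $\mathcal E_0$ is non-increasing,
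$$
-\gamma\varepsilon\Delta\le\dot\Delta\le0,\qquad \mathcal E_0(t)\le\Delta(t)\le\mathcal E_0(t/2)+C_*e^{-\gamma\varepsilon t/2}.
$$

Fix $J$, and let $\Theta=\sup_{[t_1,t_J]}\mu/\Delta<\infty$. On $[t_1,t_J]$, use $\delta=(C_*+2\Theta)\Delta$, with $C_*\ge1$ so large that case 1 of Lemma 5.1 applies. Corollary 5.3 gives
$$
f\le\big[C_*+C(\varepsilon+|P|)\Theta\big]\Delta .
$$
On the first window of length $1/\varepsilon$, we have simply used $f\le C$ and enlarged $C_*$.

Let $\zeta_j=|E_1(t_j)-E_2(t'_j)|$. Lemma 4.4 says that
$$
\zeta_{j+1}+\sup_{[t_j,t_{j+1}]}\mu\le C\eta\,\zeta_j+C\sup_{[t_j,t_{j+1}]}f .
$$
Over one cycle $\Delta$ changes by a factor of at most $2$, and $C\eta\le\frac14$. By induction, both $\zeta_j/\Delta(t_j)$ and $\Theta$ are at most $C_*+C(\varepsilon+|P|)\Theta$.

Here $C$ depends only on $a,g$, and $C_*$ does not depend on $J$. For small $\varepsilon+|P|$ we conclude that $\Theta\le2C_*$. Thus $\mu$, $\zeta_j$ and, by (5.2), $\|D\|_\infty$ are $O(\Delta)$. The result follows, since $\|U_1-U_2\|_\infty\le\|D\|_\infty+\mathcal E$. ∎

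### 6.2 Quiescent solutions

**Proposition 6.2.** *There is a unique steady state, and every quiescent solution converges to it.*

*Proof.* The function $U=\ell\log(2\cosh(x/\ell))$ is stationary when $a=2\varepsilon/\ell$. As $\ell$ varies over a fixed interval, the corresponding value of $M$ covers a neighbourhood of $M_e$. Then $a(E_m(M),M)-2\varepsilon/\ell$ changes sign, so a steady state exists. By Proposition 4.3, every steady state is quiescent. It remains to show that any two quiescent solutions approach each other.

Take $\theta(t)=t$, and put $\xi=M_1-M_2$ and $w=E_1-E_2+(g_M/g_E)\xi$, with all derivatives evaluated at $(E_e,M_e)$. Proposition 4.3 and (5.3) give
$$
\dot\xi=\lambda\xi+\tfrac14a_Ew+o(1)(|\xi|+|w|)+O(f),\qquad \eta\dot w=g_Ew+o(1)(|\xi|+|w|)+O(\eta f).
$$
Here $g_E>0$ and $\lambda=\frac14(a_M-a_Eg_M/g_E)>0$, by Assumption 2.1.

A bounded solution of $\dot x=\lambda x+F$ with $\lambda>0$ satisfies $\limsup|x|\le\limsup|F|/\lambda$. Applying this to both equations yields
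$$
\limsup(|\xi|+|w|)\le C\limsup f .
$$
On the other hand, case 2 of Lemma 5.1 and Corollary 5.3 apply with any constant $\delta>2\limsup|\xi|$. They give
$$
\limsup f\le C(\varepsilon+|P|)\limsup|\xi|,\qquad \limsup\|D\|_\infty\le C\limsup|\xi| .
$$
Hence all these upper limits vanish. ∎

**Proposition 6.3.** *The initial conditions of quiescent solutions form a meagre subset of $\mathcal X_P$.*

*Proof.* For $k\ge1$, let $F_k$ be the closed set of data for which $(E,M)\in\mathcal D$ for all $t\ge k$. We show that $F_k$ has empty interior.

For two solutions starting in $F_k$, put $\zeta=|E_1-E_2|$ and $N=\|U_1-U_2\|_\infty$. For $t\ge k$ we have $\eta\dot\zeta\ge c\zeta-CN$ and, by (A.1), $\dot N\le C(\zeta+N)$. For small $\eta$, the inequality $\zeta>(2C/c)N$ would persist and make $\zeta$ unbounded. Therefore
$$
|E_1(k)-E_2(k)|\le C\|U_1(k)-U_2(k)\|_\infty. \tag{6.1}
$$

Suppose that $F_k$ has an interior point. By density, we may take it smooth, with $|u|<1$. It can then be perturbed in every direction of $C_c^\infty\times\mathbb R$. The linearised system is
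$$
V_t=\varepsilon V_{xx}+auV_x-\varphi(u)\big[a_E\zeta-\tfrac12a_MV(t,P)\big],\qquad \eta\dot\zeta=g_E\zeta-\tfrac12g_MV(t,P).
$$
By (6.1), all its solutions in $H^1\times\mathbb R$ satisfy $|\zeta(k)|\le C\|V(k)\|_{H^1}$. So its solution operator from time $0$ to time $k$ does not have dense range. Equivalently, the adjoint system has a solution $\psi$ in $\mathcal H=H^{-1}\times\mathbb R$ with $\psi(k)\ne0$ and $\psi(0)=0$.

Let $\mathcal A=\operatorname{diag}(1-\varepsilon\partial_{xx},1)$. Since $\varphi(u)\in L^2$, the remaining terms of the linearised system are bounded from $H^1\times\mathbb R$ to $L^2\times\mathbb R$. After reversing time, the adjoint solution therefore satisfies
$$
\|\dot\psi+\mathcal A\psi\|_{\mathcal H}\le C_*\|\mathcal A^{1/2}\psi\|_{\mathcal H}.
$$
The backward uniqueness theorem [1, 13] applies to this inequality for any positive self-adjoint $\mathcal A$. It states that a solution with $\psi\in L^2(D(\mathcal A))$ and $\dot\psi\in L^2(\mathcal H)$ which vanishes at the final time vanishes identically. Our solution has this regularity away from its starting time, and is continuous in $\mathcal H$. Thus $\psi\equiv0$, a contradiction. ∎

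### 6.3 Proof of Theorem 2.3

*Existence and uniqueness.* By Proposition 6.3 and Baire's theorem, there is an oscillating solution $z$. Proposition 6.1, applied to $z$ and itself with $t'_j=t_{j+1}$, gives $d(z(t_j),z(t_{j+1}))\to0$. The sequence $z(t_j)$ is precompact, by (3.5) and (3.6). Along a subsequence, $z(t_j)\to z_p(0)$ and $t_{j+1}-t_j\to T$.

The solution $z_p$ is then $T$-periodic and oscillating, with passage times $jT$. Its profiles are limits of fronts. They are therefore symmetric about $-P$, satisfy the stated slope bounds, and have exponential tails.

Now compare any oscillating solution with $z_p$. Proposition 6.1 gives the upper bound in (2.1) at passage times, and Proposition 2.2 extends it to all times. Together with Proposition 6.2, this shows that every solution converges to $\Gamma$ or to the steady state. In particular, there is no other periodic orbit.

*The period.* Compare $z_p$ with the planar limit cycle in Lemma 4.4. Here $f\le C(\varepsilon+P^2)$. By periodicity, the term containing $\eta$ is absorbed by the left side of (4.3). Hence $|T-T_\eta|\le C(\varepsilon+P^2)$.

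*Stability and the basin.* In the arguments for an oscillating solution, the waiting times and the constants $C_*$ depend on the initial condition only through three quantities:

- a bound on $|E(0)|+\mathcal T(0)$;
- a length $L$ at which $\mathcal T(L)$ is below a threshold determined by that bound, $\varepsilon$ and $\eta$ (Proposition 3.3);
- a late time at which $(E,M)\notin\mathcal D$ (Proposition 4.3).

The tails of two initial conditions differ by at most twice their distance, and the semiflow is continuous. So these quantities can be chosen uniformly near any oscillating initial condition. The basin is therefore open, and it is dense by Proposition 6.3.

For data at a small distance $d_0$ from $\Gamma$, we have $\mathcal T(L)\le2d_0+Ce^{-cL}$. Thus $d(z(t),\Gamma)\le C_*(d_0+e^{-c\varepsilon t})$, with a uniform $C_*$. With continuity on bounded time intervals, this proves Lyapunov stability.

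*The lower bound in (2.1).* Equation (3.3) at $m=0$ and Proposition 5.2 give $A(t)\le C_*+C\varepsilon t$. So we can choose $L=C_*+C\varepsilon t$ with $L\ge\max(4A(t),2\mathcal T(0))$.

After reflecting $x$ if necessary, $k=U(0,L)-L\ge\mathcal T(L)$. Put $m=1-k/L$. Then $U(0,x)-mx\ge k$ for $x\ge0$, as one sees by treating $x\le L$ and $x\ge L$ separately. For $x\le0$ we have $U(0,x)\ge U(0,0)/2\ge k/2$. By (B1),
$$
\min_x[U(t,x)-mx]\ge k/2-A(t)\varphi(m)\ge k/4 .
$$
For any point of $\Gamma$, the same minimum is at most $\Lambda S(m)\le C(k/L)\log(CL/k)$. This is at most $k/8$ unless $k\le Ce^{-cL}$. The lower bound follows.

*Asymptotic phase.* A finite first moment means that $\mathcal T$ is integrable. By Proposition 6.1, $\sum_j|t_{j+1}-t_j-T|<\infty$, so $t_j-jT$ converges. It converges exponentially when $\mathcal T$ decays exponentially. Since $z_p$ is Lipschitz in time, part 4 follows.

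*Stronger norms.* Let $d\le1$ be the distance from $z(t)$ to a point of $\Gamma$ or to the steady state, and let $v$ be the difference of the two profiles. At late times, all $x$-derivatives of $v$ are bounded, so $\|v\|_\infty\le C_*d^{1/2}$. Also $\int_{|x|>L}|v|\le Cd+Ce^{-cL}$. Taking $L=d^{-1/4}$ gives $\|v\|_{L^1}\le C_*d^{1/4}$. The Gagliardo–Nirenberg inequality $\|\partial^kv\|_{L^2}^2\le C_k\|v\|_{L^1}\|\partial^{2k}v\|_\infty$ gives the statement for $H^k$. ∎

## 7 Extension to large mass defects

*Proof of Theorem 2.4.* Let $P\ge|M_+|$. For $t>0$ we have $M=-P-\int_0^\infty(1-n)\,dx<M_+$. Hence $g(E_-,M)<0$, and $E$ cannot cross $E_-$ upwards. There is no relaxation orbit.

Now let $P<|M_+|$, and put $V_c=-2M_c-P>|P|$. Take $\lambda_0=5C_0$, with $C_0$ given by Lemma 3.1 for $b_1=2V_c$. Let $I$ be a small closed interval centred at $E_R(M_c)$, such that $I\times\{M_c\}\subset\mathcal R\cap\{a<0\}$ and $I\subset(-\infty,\bar E]$.

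For $b_0>0$, let $\mathcal K$ be the set of triples $(\Phi,b,E)$, with $\Phi$ continuous, even and zero at $\pm1$, such that
$$
b\ge b_0,\qquad \Phi\ge b\varphi,\qquad 0\le-\Phi''\le\lambda_0/y+b,\qquad \Phi^\sharp(P)\le V_c,\qquad E\in I .
$$
On this set, $b\le2V_c$ and $\Phi\le\Lambda S$. Thus $\mathcal K$ is a compact convex subset of $C[-1,1]\times\mathbb R^2$. For small $b_0$ it is non-empty, since it contains $(b_0\varphi,b_0,E_R(M_c))$.

Let $\Sigma\subset\mathcal K$ be the subset where $\Phi^\sharp(P)=V_c$, that is, where $M=M_c$. For each point of $\mathcal K$ there is a unique $\beta\ge0$ with $(\Phi+\beta\varphi,b+\beta,E)\in\Sigma$. Indeed, $(\Phi+\beta\varphi)^\sharp(P)$ is continuous and unbounded in $\beta$, and strictly increasing once it exceeds $|P|$. This defines a continuous retraction of $\mathcal K$ onto $\Sigma$.

Start on $\Sigma$, and evolve $(U,E)=(\Phi^\sharp,E)$ by (1.1) and $b$ by (B3). By (B3) and Lemmas 3.1–3.2, the inequalities $\Phi\ge b\varphi$ and (3.4) persist. Hence $M$, $E$ and $a$ are bounded independently of $b_0$. The inequality $b\ge b_0$ also persists, provided $b_0\sup|a|\le2\varepsilon$.

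By (3.2), $M$ is strictly decreasing while $a<0$. Lemma 4.2, with $P_0=P$, shows that for small $\varepsilon,\eta$ the pair $(E,M)$ returns to $I\times\{M_c\}$ after one full oscillation, and that $E$ is then in the interior of $I$. The return is transversal, so the first return map $\Sigma\to\Sigma$ is continuous.

By Schauder's theorem, the composition of the retraction and the return map has a fixed point in $\mathcal K$. This point lies on $\Sigma$, and it generates a relaxation orbit. ∎

## Appendix A. Existence and uniqueness of solutions

*Proof of Proposition 2.2.* For a given continuous $a(t)$, the viscous conservation law has a unique bounded solution. It is smooth in $x$ for $t>0$, stays in $[0,1]$ and in $H+L^1$, and conserves $P$. For two coefficients, comparison in (3.1) gives
$$
\|U_1(t)-U_2(t)\|_\infty\le\|U_1(s)-U_2(s)\|_\infty+\tfrac12\int_s^t|a_1-a_2| . \tag{A.1}
$$

Given a continuous path $(E,M)$, solve the conservation law with coefficient $a(E,M)$ to get a new $M$, and integrate $g(E,M)/\eta$ to get a new $E$. By (A.1), this map is a contraction on short time intervals. This proves local existence and uniqueness. Lipschitz dependence follows from (A.1) and Gronwall's lemma.

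It remains to exclude blow-up. Since $M\le0$, $E$ is bounded above, so $a$ is bounded below. By (B2), $M\ge-C_*(1+t)$. Since $h(-\infty)=-\infty$, $E$ is then bounded below on bounded time intervals. ∎
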